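\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\def\BXsll{\bar{B}\to X_s l^+l^-}
\newcommand{\s}{\hat s}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\Op}{{\cal O}}
\newcommand{\nnb}{\nonumber}

\begin{document}
\title{$\BXsll$ BEYOND THE COLLINEAR LOGARITHMS:\\
QUARK--LEPTON INTERFERENCE AT ORDER $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the ${\cal O}(\alpha)$ corrections to the partonic dilepton mass
spectrum of $\BXsll$ for the operators $\Op_7$, $\Op_9$ and $\Op_{10}$. The
missing contributions arise from real and virtual photons that connect the
quark line to the lepton line. They are proportional to $C_9C_{10}$ and
$C_7C_{10}$, contain no logarithm of the lepton mass, and are obtained in
closed form. They cancel the scale dependence caused by the electromagnetic
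mixing of $\Op_9$ and $\Op_{10}$. For Standard Model values of the
$\overline{\rm MS}$ Wilson coefficients at $\mu=m_b$ they lower the spectrum
by $0.6$--$0.8\%$.
\end{abstract}

\section{Introduction}

The rare decay $\BXsll$, with $l=e$ or $\mu$, is loop induced in the Standard
Model (SM), and its rate is dominated by a calculable partonic transition. For
dilepton masses $1\,{\rm GeV}^2<q^2<6\,{\rm GeV}^2$, the average of the Belle
and BaBar measurements and the SM prediction without collinear photon effects
are~\cite{HHJLQV24}
\begin{equation}
{\cal B}_{\rm exp}=(1.58\pm0.37)\times10^{-6},\qquad
{\cal B}_{\rm SM}=(1.687\pm0.125)\times10^{-6}.
\end{equation}

Higher order electroweak effects enter through the Wilson coefficients and
through the matrix elements. The QED evolution of the coefficients is
known~\cite{BGGH,HLMW}, and so is the two-loop electroweak matching of
$C_{10}$~\cite{BGS}. For the matrix elements, Huber and Schilling~\cite{HS}
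reported the terms enhanced by $\ln(m_b^2/m_l^2)$, which were calculated in
Ref.~\cite{HLMW}. They raise the low-$q^2$ branching ratio by about $2\%$ for
muons and $5\%$ for electrons. These logarithms were later obtained for the
high-$q^2$ region and the angular observables~\cite{HHL}, and they are part of
the current predictions for the $B$ factories~\cite{HHJLQV20,HHJLQV24}. The
non-logarithmic photonic correction was included only for the term
$C_9^2$~\cite{HLMW}.

Most of the remaining ${\cal O}(\alpha)$ terms can be assembled from known
results. The exception is the interference between the quark and the lepton
line. For a pure vector coupling of the leptons, charge conjugation removes it
from the $q^2$ spectrum. In the SM, however, $C_{10}\approx-C_9$, and the
vector--axial interference is unsuppressed. It involves hard virtual photons,
which are not part of the PHOTOS correction applied to data~\cite{Bigi}.

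We calculate this interference analytically, including the two-photon exchange
diagrams of $\Op_7$. The result consists of the functions $W_9$ and $W_7$ in
Eqs.~(\ref{W9}) and (\ref{W7}), which to our knowledge are new.

Several related quantities have been studied before. The integral of $W_9$ over
all $q^2$ is contained in the QCD corrections to nonleptonic
widths~\cite{ACMP,Bagan} and will serve as a check. The complete
${\cal O}(\alpha)$ corrections to the width and electron energy spectrum of
$b\to ce\bar\nu$ were obtained numerically in Ref.~\cite{Bigi}. Real emission
from both fermion lines appears in $b\to sq\bar q\gamma$~\cite{KMP} and in
$B_s\to l^+l^-\gamma$~\cite{DS}.

\section{Theoretical framework}

\subsection{Effective theory}

We use the interaction
$\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_iC_i(\mu)\Op_i$ with
\begin{equation}
\Op_7=\frac{e\,m_b}{16\pi^2}(\bar s_L\sigma^{\mu\nu}b_R)F_{\mu\nu},\quad
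\Op_9=\frac{\alpha}{4\pi}(\bar s_L\gamma_\mu b_L)(\bar l\gamma^\mu l),\quad
\Op_{10}=\frac{\alpha}{4\pi}(\bar s_L\gamma_\mu b_L)(\bar l\gamma^\mu\gamma_5l).
\end{equation}
The coefficients are real but otherwise arbitrary. The results therefore also
cover the two-Higgs-doublet models considered in Ref.~\cite{HS}. We work at
the parton level, set $m_s=0$ and neglect powers of $m_l^2/q^2$. Photons are
summed over and are never included in $q^2$.

We use the $\overline{\rm MS}$ scheme in $d=4-2\ep$ dimensions with
anticommuting $\gamma_5$. For lepton chirality $h=L,R$, the evanescent
operators are fixed by
\begin{equation}\label{eva}
\gamma_\alpha\gamma_\beta\gamma_\mu P_L\otimes
\gamma^\alpha\gamma^\beta\gamma^\mu P_h\;\to\;
n_h\,\gamma_\mu P_L\otimes\gamma^\mu P_h ,\qquad n_L=16,\quad n_R=4 .
\end{equation}
If one of the two strings is reversed, the factor becomes $2(3d-2)-n_h$. This
equals $4-12\ep$ for $h=L$ and $16-12\ep$ for $h=R$.

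\subsection{Lowest order}

From now on $m_b=1$. For $b(p)\to s(p')\,l^-(p_1)\,l^+(p_2)$ and $q=p_1+p_2$
we define
\begin{equation}
\s=q^2,\quad a=1-\s,\quad u=2p'\!\cdot p_1,\quad t=2p'\!\cdot p_2=a-u,\quad
L=\ln\s,\quad\bar L=\ln a .
\end{equation}
Up to a common factor, the amplitude is
$[\bar u_s\Gamma^\mu(q)u_b][\bar u\gamma_\mu P_hv]$ with
\begin{equation}
\Gamma^\mu(Q)=\gamma^\mu P_L\Big(C_h+2C_7\frac{\slashed Q}{Q^2}\Big),\qquad
C_{L,R}=C_9\mp C_{10}.
\end{equation}
A term proportional to $Q^\mu$ has been dropped. This remains allowed when a
photon is attached to the lepton line, because the sum of the two attachments
is conserved.

Let $|b]=P_Lu_b$, $|b\rangle=P_Ru_b$ and $\langle ij\rangle[ji]=2p_i\cdot p_j$.
By the Fierz identity, the amplitude for $h=L$ is $C_LM_9+C_7M_7$ with
\begin{equation}
M_9=2\langle s1\rangle[2b],\qquad
M_7=\frac4{\s}\langle s1\rangle[2|\slashed q|b\rangle .
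\end{equation}
The spin sums $B_{ij}=\frac14\sum M_iM_j^*$ are
\begin{equation}\label{born}
B_{99}=u(1-u),\qquad B_{79}=2u,\qquad B_{77}=4u(1-t)/\s ,
\end{equation}
and $h=R$ follows from $u\leftrightarrow t$. We write the spectrum as
\begin{equation}
\frac{d\Gamma}{d\s}=\frac{G_F^2m_b^5|V_{ts}^*V_{tb}|^2\alpha^2}{768\pi^5}\,
\Sigma(\s).
\end{equation}
At lowest order,
\begin{align}
\Sigma_0&=3\sum_h\int_0^a\!du\,
\big(C_h^2B_{99}+2C_hC_7B_{79}+C_7^2B_{77}\big)\nnb\\
&=a^2\Big[(1+2\s)(C_9^2+C_{10}^2)+12C_7C_9+\Big(4+\frac8{\s}\Big)C_7^2\Big].
\label{S0}
\end{align}

\section{Electromagnetic corrections to the differential decay width}

\subsection{Analytic result}

At ${\cal O}(\alpha)$ the trace over the observed leptons has two, four or
three vertices. We denote these three classes, in this order, by
\begin{equation}
\Sigma=\Sigma_0+\frac\alpha\pi\big(\Sigma_q+\Sigma_l+Q_dQ_l\,\Sigma_{ql}\big),
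\qquad Q_d=-\tfrac13,\quad Q_l=-1 .
\end{equation}

The first two classes need no new loop calculation. Apart from the standard
one-loop vacuum polarization and penguin insertions, $\Sigma_q$ consists of the
diagrams of the ${\cal O}(\alpha_s)$ corrections to
$\Op_7,\dots,\Op_{10}$~\cite{AAGW,GHIY}. It follows from these by
$C_F\alpha_s\to Q_d^2\alpha$ and $C_8\to C_7/Q_d$.

For $\Sigma_l$ we use the distribution of $x=q^2/Q^2$ in the decay of a current
of mass $\sqrt{Q^2}$ into $l^+l^-(\gamma)$. Its ${\cal O}(\alpha)$ term is
$\frac\alpha\pi\frac{1+x^2}{1-x}[\ln(xQ^2/m_l^2)-1]$ for $x<1$, and it
integrates to $3\alpha/4\pi$ once the virtual part is included~\cite{BKJ}.
We fold it with $\Sigma_0$ and use
$\int_0^1dx\,\frac{1+x^2}{1-x}\ln x=\frac54-\frac{\pi^2}3$. This gives
\begin{equation}\label{Sl}
\Sigma_l=\Big(\ln\frac{q^2}{m_l^2}-1\Big)\int_{\s}^1\frac{dx}x
\Big[\frac{1+x^2}{1-x}\Big]_+\Sigma_0\Big(\frac{\s}x\Big)
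+\Big(\frac{\pi^2}3-\frac12\Big)\Sigma_0(\s).
\end{equation}
The convolution is the coefficient of the collinear logarithm of
Refs.~\cite{HS,HLMW}.

Our main result is the third class:
\begin{equation}\label{main}
\Sigma_{ql}=-12\,C_9C_{10}\,W_9(\s)-6\,C_7C_{10}\,W_7(\s)
-3a^2\big[(1+2\s)(C_9^2+C_{10}^2)+6C_7C_9\big],
\end{equation}
where
\begin{align}
W_9={}&-\frac{a^2(1+2\s)}2\ln\frac{\mu^2}{m_b^2}+\s^2(2\Lambda-L^2)
+\frac{a(1+3\s+4\s^2)}4\bar L\nnb\\
&-\frac{\s^2(7-8\s)}4L-\frac{a(6+7\s-6\s^2)}4 ,\label{W9}\\[1ex]
W_7={}&-3a^2\ln\frac{\mu^2}{m_b^2}+(10\s-1)\Lambda+\frac{1-9\s}2L^2
+3a(1+2\s)\bar L\nnb\\
&+\frac{4-11\s+18\s^2}2L-2a(2-\s)
-\frac{\sqrt{\s(4-\s)}}2\,\vartheta-\frac a6\,\vartheta^2 ,\label{W7}
\end{align}
and
\begin{equation}
\Lambda=\frac{\pi^2}6-\Li(\s)=\Li(a)+L\bar L,\qquad
\vartheta=\pi-6\arcsin\frac{\sqrt{\s}}2 .
\end{equation}
The last term of Eq.~(\ref{main}) is a finite renormalization of $C_9$ and
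$C_{10}$ due to the choice (\ref{eva}). For another choice,
$n_h\to n_h-\nu_h\ep$, one replaces $C_h$ by
$C_h(1+\frac\alpha{4\pi}Q_dQ_l\nu_h)$ in $\Sigma_0$. These statements are
derived in Section~\ref{sec:calc}.

\subsection{Numerical size}

Table~\ref{tab} shows $W_9$ and $W_7$ divided by their lowest order
counterparts. It also shows the relative shift $\Delta$ of the spectrum due to
the first two terms of Eq.~(\ref{main}). In the low-$q^2$ window this shift is
roughly $40\%$ of the collinear effect for muons and has the opposite sign. It
is the same for electrons and muons.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
$\s$ & 0.05 & 0.15 & 0.25 & 0.65 & 0.80\\\hline
$6W_9/[a^2(1+2\s)]$ & $-9.19$ & $-9.42$ & $-9.46$ & $-8.84$ & $-8.55$\\
$W_7/(2a^2)$ & $-4.96$ & $-5.18$ & $-4.88$ & $-3.19$ & $-2.45$\\
$\Delta$ in \% & $-0.58$ & $-0.79$ & $-0.83$ & $-0.79$ & $-0.77$
\end{tabular}
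\caption{Values of Eqs.~(\ref{W9}) and (\ref{W7}) at $\mu=m_b$. The last row
uses the illustrative inputs $C_9=-C_{10}=4.2$, $C_7=-0.3$ and
$\alpha=1/133$.}
\label{tab}
\end{table}

At $\s=0.15$, varying $\mu$ by a factor of two changes $\Delta$ by
$\pm0.35\%$. This is the scale dependence left uncancelled when $W_9$ and
$W_7$ are omitted. The numbers refer to the scheme (\ref{eva}) and must be
combined with Wilson coefficients in the same scheme.

\section{Calculation of the quark--lepton interference}\label{sec:calc}

Charge conjugation of the lepton line exchanges $L\leftrightarrow R$ and
$p_1\leftrightarrow p_2$, and it reverses the sign of a trace with three
vertices. Suppose that the interference adds
$\frac\alpha\pi Q_dQ_l\,(C_L^2W_9+C_LC_7W_7+C_7^2W')$ to the $h=L$ integral in
Eq.~(\ref{S0}). The $h=R$ integral then receives the negative of this
expression, with $C_L\to C_R$. Hence $W'$ cancels, and the sum gives the first
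two terms of Eq.~(\ref{main}).

The only exception to this argument is the term $-12\ep$ found below
Eq.~(\ref{eva}), which we treat separately. Otherwise it suffices to consider
$h=L$. Real parts of loop integrals are understood throughout.

\subsection{Virtual corrections to $\Op_9$ and $\Op_{10}$}

Let $k$ be the photon momentum, and set $A=p'-k$, $R_i=p_i+k$ and $Q=q+k$. The
denominators are
\begin{equation}
D_0=k^2,\quad D_s=A^2,\quad D_b=(p+k)^2-1,\quad D_i=R_i^2,\quad D_Q=Q^2 .
\end{equation}
The one-loop amplitude is $\frac\alpha{4\pi}Q_dQ_l$ times
\begin{equation}\label{loop}
\int_k\frac1{D_0}\;
\bar u_s\Big[\frac{\gamma_\alpha\slashed A\,\Gamma_\mu(Q)}{D_s}
+\frac{\Gamma_\mu(Q)(2p_\alpha+\slashed k\gamma_\alpha)}{D_b}\Big]u_b\;\;
\bar u\Big[\frac{\gamma^\alpha\slashed R_1\gamma^\mu}{D_1}
-\frac{\gamma^\mu\slashed R_2\gamma^\alpha}{D_2}\Big]P_Lv .
\end{equation}
Here $\int_k=\int d^dk/(i\pi^{d/2}r_\Gamma)$, in the normalization of
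Ref.~\cite{EZ}. We label the four diagrams $s1$, $s2$, $b1$, $b2$ and
abbreviate
\begin{equation}
e_x=\frac{(-x)^{-\ep}}{\ep^2},\qquad
c_x=\frac1{2\ep^2}-\frac{\ln(1-x)}\ep+\ln^2(1-x)+\Li(x)+\frac{\pi^2}{12}.
\end{equation}
The soft-divergent triangles are $\int_k1/(D_0D_sD_1)=e_u/u$ and
$\int_k1/(D_0D_bD_1)=-c_t/(1-t)$. Those with $D_2$ follow from
$u\leftrightarrow t$.

Consider first the part of Eq.~(\ref{loop}) proportional to $C_L$. The
ultraviolet pole of each diagram multiplies a product of two strings of three
Dirac matrices. It is $-1/(4\ep)$ for $s1$ and $b2$, where the strings have
equal order, and $+1/(4\ep)$ for $s2$ and $b1$, where they have opposite order.
The term $-12\ep$ therefore contributes $-6$ times the tree amplitude, for
either chirality. This gives the last term of Eq.~(\ref{main}). In the same
way, $n_h\to n_h-\nu_h\ep$ contributes $+\nu_h$.

A Fierz transformation turns $s1$ and $b2$ into vertex corrections of scalar
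currents, and $s2$ and $b1$ into those of vector currents. These one-loop
functions are standard; see Ref.~\cite{BFPS} for the heavy-to-light case. We
need them without wave function factors, and with $d^2\to16$ and
$(d-2)^2\to4$ in front of the ultraviolet pole:
\begin{align}
F_{s1}&=2e_u-\frac4{\ep_{\rm UV}}+\frac4\ep-2,\nnb\\
F_{s2}&=-2e_t+\frac1{\ep_{\rm UV}}-\frac4\ep+3\ln t-6,\nnb\\
F_{b1}&=-2c_t+\frac1{\ep_{\rm UV}}-\frac2\ep+\Big(3-\frac1t\Big)\ln(1-t)-2,\nnb\\
F_{b2}&=2c_u-\frac4{\ep_{\rm UV}}+\frac2\ep-\frac2u\ln(1-u)-6 .
\end{align}
Including the chirality-flipping form factor of $b1$, the coefficient of $C_L$
in Eq.~(\ref{loop}) is
\begin{equation}
(F_{s1}+F_{s2}+F_{b1}+F_{b2})\,M_9+\frac{\s\ln(1-t)}{2t}\,M_7 .
\end{equation}
Renormalization replaces $-6/\ep_{\rm UV}$ by $-6\ln\mu^2$.

We now interfere with the tree amplitude, using Eq.~(\ref{born}), and define
$\Xi=e_u-e_t+c_u-c_t$. The contributions to $W_9$ and $W_7$ are the
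$u$-integrals of $B_{99}\Xi+v_9$ and $B_{79}\Xi+v_7$, with
\begin{align}
v_9&=u(1-u)\Big[\frac32\ln\big(t(1-t)\big)-8-3\ln\mu^2\Big]
-\frac u2\ln(1-t)-(1-u)\ln(1-u),\nnb\\
v_7&=u\big[3\ln t+2\ln(1-t)-16-6\ln\mu^2\big]-2\ln(1-u).\label{v}
\end{align}

\subsection{Two-photon exchange with $\Op_7$}

The part of Eq.~(\ref{loop}) proportional to $C_7$ consists of ultraviolet
finite boxes. In their soft and collinear limits the numerators reduce to tree
structures by the Dirac equation. Four-dimensional Fierz identities therefore
give the integrals correctly up to ${\cal O}(\ep)$.

Multiplying diagram $fi$ by $M_9^*/4$ and summing over spins gives
$X_{fi}=2\int_kN_{fi}/(D_0D_fD_iD_Q)$. With the notation
$(v\,w\cdots)=\frac12{\rm Tr}[\slashed v\slashed w\cdots]$, the numerators are
\begin{align}
N_{s1}&=8u\;A\!\cdot\!R_1\;p_2\!\cdot\!Q,&
N_{b1}&=4\,p_2\!\cdot\!Q\;(p_1\,p'R_1\,p)+2(p_1\,p'R_1\,k\,Q\,p_2),\nnb\\
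N_{s2}&=-2(p_1\,p'R_2\,Q\,p_2\,A),&
N_{b2}&=-2u\big[(p_2\,p\,R_2\,Q)-(p_2\,k\,Q\,R_2)\big].
\end{align}
In terms of $\kappa_i=2k\cdot p_i$ and $\kappa'=2k\cdot p'$ they become
\begin{align}
N_{s1}={}&2u(u-D_s-D_1)(D_Q-D_1),\nnb\\
N_{s2}={}&-D_Q\big[tu-t\kappa_1+u\kappa_2+\s\kappa'\big]\nnb\\
&-u\big[\s t-\s D_s+(1-t)D_0+(2t-1-\s-2\kappa_2)D_2\big],\nnb\\
N_{b1}={}&D_Q\big[2u(1-t)-a\kappa_1+u\kappa_2+(\s+2u)\kappa'\big]\nnb\\
&+D_1\big[u(\s-2u)+a\kappa_1-(\s+2u)\kappa'\big]
+D_0\big[\s u-t\kappa_1+\s\kappa'\big],\nnb\\
N_{b2}={}&u\big[-\s(1-u)-\s D_b-uD_0+(2\kappa_2-1+u)D_Q+(2u-1-\s)D_2\big].
\end{align}
Only two scalar boxes remain. The scalar integrals collected in
Ref.~\cite{EZ} give the finite combinations
\begin{align}
\int_k\frac{\s t-\s D_s+(1-t)D_0-tD_Q+aD_2}{D_0D_sD_2D_Q}&=2Z_s,\nnb\\
\int_k\frac{-\s(1-u)-\s D_b-uD_0+(1-u)D_Q}{D_0D_bD_2D_Q}&=Z_b,
\end{align}
where
\begin{equation}
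Z_s=\Li(a)+\Li(1-t)+L\ln t-\frac{\pi^2}6,\qquad
Z_b=\frac{L^2}2-\ln^2\frac{1-u}{\s}.
\end{equation}
We also need $I_f=\int_k1/(D_0D_fD_Q)$. One has $I_b=-L^2/(2a)$, while $I_s$
will cancel.

The vector triangles follow by contraction with the external momenta. We set
$\beta=1/\ep+2$ and write $\int_kk/(D_0D_fD_Q)=g_f\,p'+h_f\,q$. Then
\begin{align}
ah_s&=L,& ag_s+2\s h_s&=-\beta-\s I_s,\nnb\\
ah_b&=\s I_b-L,& ag_b+2\s h_b&=1-\s I_b .
\end{align}
The other ones are
\begin{align}
\int_k\frac{R_1}{D_0D_bD_1}&=-\frac{\ln(1-t)}t\,p
-\Big[c_t+\beta-\frac{1+t}t\ln(1-t)\Big]\frac{p_1}{1-t},\nnb\\
\int_k\frac{R_1}{D_bD_1D_Q}&=\Big[1+\frac{1-t}t\ln(1-t)\Big]\frac{p'}t
+(\dots)\,p_2,\nnb\\
\int_k\frac{\kappa_2}{D_0D_bD_2}&=-\frac{1-u}u\ln(1-u),\qquad
\int_k\frac{k}{D_0D_sD_2}=(\dots)(p_2-p').
\end{align}
The two coefficients not displayed drop out of the contractions. We obtain
\begin{align}
X_{s1}&=4u\big[e_u+2\beta-L-uI_s+ug_s+\s h_s\big],\nnb\\
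X_{s2}&=-4u\big[e_t+Z_s-(1-t)I_s-tg_s-\s h_s\big],\nnb\\
X_{b1}&=-4u\big[c_t+\beta-\ln(1-t)+uI_b+h_b\big],\nnb\\
X_{b2}&=2u\big[2c_u+Z_b+(2u-1-\s)I_b\big]-4(1-u)\ln(1-u).
\end{align}
The collinear divergences $I_s$ and $\beta$ cancel in the sum. The contribution
to $W_7$ is the $u$-integral of $\frac12\sum X_{fi}=B_{79}\Xi+v_7'$, with
\begin{equation}\label{vbox}
v_7'=2u\Big[\ln(1-t)-Z_s-\frac12\ln^2\frac{1-u}{\s}+\frac{L^2}{2a^2}
+\frac{\s L}a\Big]-2(1-u)\ln(1-u).
\end{equation}

\subsection{Hard bremsstrahlung}

For a real photon of momentum $k$ we define
\begin{equation}
Q=q+k,\quad z=Q^2,\quad w=z-\s,\quad x=2p\cdot k,\quad y=2p'\!\cdot k .
\end{equation}
We represent a vector by a $2\times2$ matrix $P$ with $\det P=P^2$, and denote
its adjugate by $\bar P$. Chiral traces then become
$[P_1P_2P_3\cdots]={\rm tr}(P_1\bar P_2P_3\cdots)$. In a suitable frame
\begin{equation}
k=\begin{pmatrix}w&0\\0&0\end{pmatrix},\quad
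q=\begin{pmatrix}\s&0\\0&1\end{pmatrix},\quad
p'=\begin{pmatrix}\rho&r\\r&\eta\end{pmatrix},\qquad
r^2=\rho\eta,\quad 1-\rho=z(1+\eta)\equiv\xi .
\end{equation}
Thus $y=w\eta$ and $x=w\xi/z$, and the phase space is $\s<z<\xi<1$. The
transverse vectors are
$\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$\sigma_-=\sigma_+^T$. The longitudinal vectors orthogonal to $q$ and $Q$ are
$l_q={\rm diag}(\s,-1)$ and $l_Q={\rm diag}(z,-1)$.

The lepton directions enter only through the average
\begin{equation}
T(\varepsilon,m,n)=\Big\langle
\frac{[p_1\,\varepsilon\,R_1\,m\,p_2\,n]}{2p_1\cdot k}
-\frac{[p_1\,m\,R_2\,\varepsilon\,p_2\,n]}{2p_2\cdot k}\Big\rangle ,
\end{equation}
which is a cut of the axial--vector--vector triangle~\cite{Rosenberg}. Here
$\varepsilon$ is the transverse photon polarization, and $m$ and $n$ are
contracted with the vertices of momenta $Q$ and $q$. Because of current
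conservation and azimuthal symmetry, $T$ is fixed by four components.

To evaluate them, write
$p_1=\left(\begin{smallmatrix}\s(1-\zeta)&r_1\\r_1^*&\zeta\end{smallmatrix}\right)$,
with $|r_1|^2=\s\zeta(1-\zeta)$ and $\zeta$ uniformly distributed in $[0,1]$.
Then
\begin{align}
T(\sigma_+,\sigma_-,k)&=-z\langle\zeta\rangle,&
T(\sigma_+,k,\sigma_-)&=\s\langle1-\zeta\rangle,\nnb\\
T(\sigma_-,\sigma_+,k)&=z\langle1-\zeta\rangle,&
T(\sigma_-,k,\sigma_+)&=-\s\langle\zeta\rangle .
\end{align}
There is no collinear singularity, so the leptons may be taken massless. The
contraction of $T$ with any quark trace $H(\varepsilon,m,n)$ is therefore
$\frac4w\{H\}$, where
\begin{equation}
\{H\}=z\big[H(\sigma_-,\sigma_+,l_q)-H(\sigma_+,\sigma_-,l_q)\big]
-\s\big[H(\sigma_-,l_Q,\sigma_+)-H(\sigma_+,l_Q,\sigma_-)\big].
\end{equation}

Let $J=2p'/y-2p/x$. Let $P$ have diagonal entries $P_+,P_-$ and off-diagonal
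entries $r_P$. Matrix multiplication gives all the traces that occur:
\begin{align}
S(P)&=\{J\!\cdot\!\varepsilon\,[p'mP\,n]\},\qquad
S(p)=S(Q)=\frac{\rho z(z+3\s)}x,\quad S(q)=\frac{\rho\s(\s+3z)}x,\nnb\\
U(P)&=\{[p'mP\,n\,k\,\varepsilon]\}=w\big[z\eta(P_++\s P_-)-\s\,r\,r_P\big],\nnb\\
V(P)&=\{[p'mP\,k\,\varepsilon\,n]\}=w\big[z(\rho+\s\eta)P_--\s\,r\,r_P\big],\nnb\\
V'(P)&=\{[p'm\,k\,\varepsilon\,P\,n]\}=w\big[z\,r\,r_P-\s(1-z)P_-\big],\nnb\\
U'&=\{[p'm\,n\,p'k\,\varepsilon]\}=-2\s zw\eta^2 .
\end{align}
For emission from the $b$ and $s$ legs, the coefficients of $C_L^2$ and
$C_LC_7$ in $\{H\}$ are
\begin{align}
K_9&=S(p)+\frac{U(p)}y-\frac{V(p)}x
=z(z+\s)+\frac{z\rho}\xi\Big(\frac{4\s^2}w+z+3\s\Big),\nnb\\
K_7&=\frac2z\Big[S(Q)+\frac{U(Q)}y-\frac{V(Q)}x\Big]
+\frac2{\s}\Big[S(q)+\frac{U(q)}y-\frac{V'(q)}x\Big]
=\frac{2z}\xi\Big(\frac{8\s\rho}w+4-w\Big).\label{K}
\end{align}

The real photon can also come from the $\Op_7$ vertex, with the virtual photon
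radiated by a quark. Bose symmetry fixes this quark line to be $eQ_d$ times
\begin{equation}
\frac{2C_7}{\s}\Big[
\frac{\gamma_\nu(\slashed p-\slashed k)\slashed\varepsilon P_L\slashed k}{1-x}
-\frac{\slashed\varepsilon P_L\slashed k\,(\slashed p'+\slashed k+1)\gamma_\nu}{1-y}\Big].
\end{equation}
It adds to the coefficient of $C_LC_7$ the term
\begin{equation}\label{Kp}
K_7'=\frac2{\s}\Big[\frac{V'(p)}{1-x}-\frac{U(p)+U'}{1-y}\Big]
=-2w\big[F(1+\eta)-F(\eta)\big],\qquad F(v)=\frac{v(1-2z+zv)}{1-wv}.
\end{equation}

The interference term of the squared amplitude is $-2e^2Q_dQ_l\,\frac4w\{H\}$.
The three- and four-body phase spaces are $d\s\,du/(128\pi^3)$ and
$(w/z)\,d\s\,dz\,d\xi/(2048\pi^5)$. Each $K$ therefore contributes
\begin{equation}\label{real}
-\frac12\int_{\s}^1\frac{dz}z\int_z^1d\xi\;K
\end{equation}
to the corresponding function $W$.

\subsection{Soft photons}

The Born weights that belong to $W_9$ and $W_7$ are $B=B_{99}$ and
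$B=2B_{79}$. Both satisfy
\begin{equation}
B(u)-B(t)={\cal N}(u-t),\qquad{\cal N}_9=\s,\quad{\cal N}_7=4 .
\end{equation}
In both cases the $1/w$ term in the integrand of Eq.~(\ref{real}) is
$-2{\cal N}\s\rho/(w\xi)$. The infrared sensitive parts of $W_9$ and $W_7$ are
thus given by a single function.

We treat photons with $x<\delta\ll1$ as soft. The two eikonal terms that
involve the $b$ quark cancel each other, since this cut is isotropic in its
rest frame. For the other two, the standard angular integral~\cite{vN} gives
$B$ times
\begin{equation}
-\delta^{-2\ep}\Big[\frac{\chi_1^{-\ep}-\chi_2^{-\ep}}{\ep^2}
+\Li(1-\chi_1)-\Li(1-\chi_2)\Big],\qquad
\chi_1=\frac u{a(1-t)},\quad\chi_2=\frac t{a(1-u)} .
\end{equation}
Here $\chi_i=(1-\cos\theta_{si})/2$, with $\theta_{si}$ the angle between the
$s$ quark and lepton $i$. Adding $\Xi$ cancels the pole and leaves
$\phi(u)-\phi(t)-2\ln\delta\,\ln(\chi_1/\chi_2)$, where
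\begin{equation}
\phi(u)=\frac12\ln^2u+\ln^2(1-u)+\Li(u)+\Li\Big(-\frac{\s(a-u)}u\Big).
\end{equation}

Only the antisymmetric part of $B$ contributes to the $u$-integral. We
integrate by parts with $u-t=-d(ut)/du$, and define $g(z)=-\ln z-(1-z)$. This
yields $\int_0^adu\,B\ln(\chi_1/\chi_2)={\cal N}\s\,g(\s)$ and
\begin{align}
\int_0^a\!du\,(u-t)\phi(u)&=\int_0^a\!du\Big[t\ln\frac u{1-u}
-\frac{2ut\ln(1-u)}{1-u}+a\ln\frac{a(1-t)}u\Big]\nnb\\
&=\frac{a^2}2\bar L+\Big(1+\frac{3\s}2\Big)(a+\s L)-\s L^2 .
\end{align}
For the hard photons we need
\begin{align}
\int_{x>\delta}\!dz\,d\xi\,\frac\rho{w\xi}
&=\int_{\s}^1\!dz\,\frac{g(z)-g(\s)}{z-\s}
+\int_{\s}^1\!d\xi\,\frac{1-\xi}\xi\ln\frac{a\xi}{\delta\s}\nnb\\
&=2a+L-\Li(a)+g(\s)(\bar L-\ln\delta).
\end{align}
The dependence on $\delta$ cancels. The sum of these terms is ${\cal N}\Omega$,
with
\begin{equation}\label{Om}
\Omega=\s(2\Lambda-L^2)+\frac{a(1+3\s)}2\bar L-\frac{\s(2-3\s)}2L
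+\frac{a(2-5\s)}2 .
\end{equation}

\subsection{The remaining integrals}

Equations (\ref{v}) and (\ref{vbox}) integrate to
\begin{align}
\int_0^a\!du\,v_9&=\frac{a^2(1+2\s)}6\Big(\frac32\bar L-8-3\ln\mu^2\Big)
+\frac{\s^2(2+\s)}2L-\frac{a(1+7\s-44\s^2)}{24},\nnb\\
\int_0^a\!du\,v_7&=a^2\Big(\frac32\bar L-\frac{41}4-3\ln\mu^2\Big)
+\s(2+\s)L+\frac{3a(1+\s)}2,\nnb\\
\int_0^a\!du\,v_7'&=(2\s-1)\Lambda+\frac{a(3\s-1)}2\bar L
+\frac{\s(5\s-4)}2L-\frac{a(2-\s)}2 .
\end{align}
In the last line we used that $Z_s$ vanishes at $t=a$. An integration by parts
then gives $\int_0^adu\,2uZ_s=-\int_0^adt\,(2a-t)[L+t\ln t/(1-t)]$.

The terms of Eq.~(\ref{K}) without $1/w$ contribute
\begin{align}
{\cal R}_9&=-\frac12\int_{\s}^1\!dz\,\big[(z+3\s)g(z)+(z+\s)(1-z)\big]
=-\frac{7\s^2}4L-\frac{a(1+9\s+4\s^2)}8,\nnb\\
{\cal R}_7&=\int_{\s}^1\!dz\,(4-w)\ln z=-\frac{\s(8+\s)}2L-\frac{3a(5+\s)}4 .
\end{align}

For $K_7'$, the $\xi$-integration gives
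\begin{equation}
{\cal R}_7'=\int_0^a\!dw\Big(\frac{\s}{w^2}+\frac{2a}w-2\Big)\lambda-\frac{a^2}2,
\qquad\lambda=\ln\frac{(1-w)E}{\s},\quad E=w^2+\s w+\s .
\end{equation}
The function $\lambda=\ln[1+w^2(a-w)/\s]$ vanishes at both ends of the interval,
and $\int_0^adw/E=\vartheta/\sqrt{\s(4-\s)}$. Integration by parts gives
\begin{align}
\int_0^a\!dw\Big(\frac{\s}{w^2}-2\Big)\lambda
&=\int_0^a\!dw\Big[6-\frac{2+\s}{1-w}-\frac{\s(3w+2+\s)}E\Big]\nnb\\
&=6a+\frac{4+5\s}2L-\frac{\sqrt{\s(4-\s)}}2\,\vartheta .
\end{align}
The integral $\int_0^adw\,\lambda/w$ vanishes at $\s=1$. Its derivative with
respect to $\s$ is
$-\frac1{\s}\int_0^adw\,\frac wE=\frac L{2\s}-\frac\vartheta6\frac{d\vartheta}{d\s}$,
so it equals $L^2/4-\vartheta^2/12$. Hence
\begin{equation}
{\cal R}_7'=6a-\frac{a^2}2+\frac{4+5\s}2L+\frac a2L^2
-\frac{\sqrt{\s(4-\s)}}2\,\vartheta-\frac a6\,\vartheta^2 .
\end{equation}

Collecting all contributions,
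\begin{equation}
W_9=\s\,\Omega+\int_0^a\!du\,v_9+{\cal R}_9,\qquad
W_7=4\Omega+\int_0^a\!du\,(v_7+v_7')+{\cal R}_7+{\cal R}_7' ,
\end{equation}
we arrive at Eqs.~(\ref{W9}) and (\ref{W7}).

\subsection{Checks}

\emph{Total width.} Integrating Eq.~(\ref{W9}) term by term at $\mu=m_b$ gives
\begin{equation}
\int_0^1d\s\,W_9=\frac13-\frac{37}{144}+\frac5{72}-\frac{11}{12}=-\frac{37}{48},
\end{equation}
while the Born term integrates to $1/12$. We add $-3$ for the last term of
Eq.~(\ref{main}), and $+2$ to pass to the scheme $\nu_L=4$ of Ref.~\cite{BW}.
The relative correction to the width of a purely left-handed operator is then
\begin{equation}
\frac\alpha\pi Q_dQ_l\Big(-\frac{41}4-3\ln\frac{\mu^2}{m_b^2}\Big).
\end{equation}
In Ref.~\cite{Bagan}, gluon exchange between the two fermion lines contributes
$C_F\frac{\alpha_s}{2\pi}G_e$. For massless final quarks, Eqs.~(3.9) and (3.11)
of that paper give $G_e=-\frac{41}2-6\ln(\mu^2/m_b^2)$, in exact agreement.
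This also tests $\Omega$, the lepton tensor and the vertex functions, all of
which enter $W_7$.

\emph{Scale dependence.} The logarithms of $\mu$ in Eq.~(\ref{main}) cancel the
change of $\Sigma_0$ caused by the known mixing
$dC_{9,10}/d\ln\mu\supset-\frac\alpha\pi C_{10,9}$~\cite{BGGH,HLMW}.

\emph{The $C_9^2$ term.} The photonic $C_9^2$ terms of $\Sigma_q$, $\Sigma_l$
and $\Sigma_{ql}$ add up to the correction $\omega_{99}^{\rm(em)}$ of
Ref.~\cite{HLMW}.

\emph{Dipole terms.} We know of no published result for the boxes or for the
$\Op_7$ bremsstrahlung terms. They are tested by the cancellation of all soft
and collinear poles. In addition, the factor $1/\s$ cancels in Eq.~(\ref{Kp}),
as the Ward identity of the virtual photon requires.

\emph{Endpoint.} Individual terms of Eqs.~(\ref{W9}) and (\ref{W7}) are of
order $a$ for $\s\to1$, but the sums have the phase space suppression of the
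Born term. At $\mu=m_b$ one finds $W_9\to a^2(\bar L/4-27/8)$ and
$W_7\to-a^2(\bar L/2+15/4)$.

\section{Summary}

We calculated the ${\cal O}(\alpha)$ interference between the quark and lepton
lines in the dilepton mass spectrum of $\BXsll$. Together with known
ingredients, Eqs.~(\ref{main})--(\ref{W7}) give the complete partonic QED
correction for $\Op_7$, $\Op_9$ and $\Op_{10}$ at leading order in $\alpha_s$.
The new terms cancel the scale dependence due to $\Op_9$--$\Op_{10}$ mixing.
At $\mu=m_b$ they lower the spectrum by $0.6$--$0.8\%$, which is a sizeable
fraction of the collinear effect for muons but well below the present total
uncertainty of about $7\%$ at low $q^2$.

We have not calculated the two-loop QED matrix elements of the four-quark
operators, power corrections, or the corrections to angular observables. A
branching ratio that is complete at this order also requires the two-loop
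electroweak matching of $C_9$ and the QED correction to the semileptonic
normalization. We therefore do not quote a new SM value.

\end{document}
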